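\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Global smoothing over the entire smooth part]
{Global smoothing of a subanalytic set\\ over its entire smooth part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed subanalytic set of dimension $k$ has a global smoothing which is a trivial covering over the whole of its $k$-dimensional smooth part. Bierstone and Parusi\'nski obtained a covering over a dense open subset of the smooth part, and expected the stronger statement to be false. Our covering has $2^k$ sheets, and this number is optimal. We also prove an embedded version, using global blowings-up and global power substitutions whose centres lie over the singular set.
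\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Resolution of singularities of an analytic space leaves its smooth points untouched. For a closed subanalytic set $X$ of dimension $k$, the closest known counterpart is the global smoothing theorem of Bierstone and Parusi\'nski \cite[Thms.\,1.1, 1.2]{BP}. It provides a proper analytic mapping from a $k$-dimensional manifold to $X$, and a smooth open subanalytic subset $U\subset X$ with $\dim X\setminus U<k$, such that the mapping is a finite trivial covering over each component of $U$, and the inverse image of $X\setminus U$ has simple normal crossings. The construction cuts the ambient manifold into small cells. It therefore removes smooth points from $U$, and it gives no bound on the number of sheets in terms of $k$.

Bierstone and Parusi\'nski raise the problem of whether $U$ can be the entire $k$-dimensional smooth part of $X$. They expect a negative answer, for both the non-embedded and the embedded theorem \cite[\S1.1]{BP}. We show that the answer is positive in both cases, with no compactness assumption, and we find the optimal number of sheets.

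\subsection{Global smoothing}
Manifolds are real-analytic and countable at infinity, and they have pure dimension unless we say otherwise. We write $\Reg_kX$ for the set of points of $X$ near which $X$ is an analytic submanifold of dimension $k$. By Tamm's theorem, $\Reg_kX$ is subanalytic, and $\dim X\setminus\Reg_kX<k$ if $k=\dim X$ \cite{Ta}, \cite[\S7]{BM88}. A mapping is a \emph{trivial covering with $r$ sheets} over $U$ if the inverse image of $U$ is a disjoint union of $r$ open subsets (the \emph{sheets}), each mapped isomorphically onto $U$.

\begin{theorem}[Non-embedded smoothing]\label{thm:nonemb}
Let $X$ be a closed subanalytic subset of dimension $k$ of a manifold $V$. Let $U=\Reg_kX$ or, more generally, let $U$ be any open subset of $\Reg_kX$ which is subanalytic in $V$. Then there exist a manifold $X'$ of dimension $k$ and a proper analytic mapping $\vp:X'\to V$ such that:
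\begin{enumerate}
\item $\vp(X')=\overline U$;
\item $\vp^{-1}(X\setminus U)$ is a simple normal crossings hypersurface in $X'$;
\item $\vp$ is a trivial covering with exactly $2^k$ sheets over $U$;
\item each sheet is the interior of a closed analytic submanifold with corners of $X'$.
\end{enumerate}
\end{theorem}

The number $2^k$ cannot be lowered for $X=[0,1]^k$, even if $\Reg_kX$ is replaced by a smaller dense open set (Example \ref{ex:cube}). By (4), a one-to-one smoothing exists as soon as corners are allowed.

The embedded theorem uses two kinds of global transformation. As in \cite{BP}, a \emph{composite of blowings-up} is a mapping which, over each relatively compact open set, is a finite composite of blowings-up; our centres will always be smooth and closed. A \emph{folding} along a simple normal crossings hypersurface $B$ is a proper mapping, constructed in \S\ref{subsec:fold}, which is given locally by power substitutions
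\[
(t_1,\dots,t_n)\mapsto(\pm t_1^{2p_1},\dots,\pm t_s^{2p_s},t_{s+1},\dots,t_n),
\qquad B=\{z_1\cdots z_s=0\}.
\]
Let $F\subset V$ be closed and nowhere dense. A \emph{tower over $F$} is a finite composite $Z_r\to\dots\to Z_0=V$, where each step is either a composite of blowings-up with centres lying over $F$, or a folding along a hypersurface lying over $F$.

\begin{theorem}[Embedded smoothing]\label{thm:emb}
Let $X$ be a closed subanalytic subset of a manifold $V$ of dimension $n$. Let $U$ be an open subset of $X$, subanalytic in $V$ and consisting of smooth points, such that $F:=X\setminus U$ is nowhere dense in $V$. Then there exist a tower $Z\to V$ over $F$, and a union $V'$ of components of $Z$, such that the restriction $\vp:V'\to V$ is proper and:
\begin{enumerate}
\item $B':=\vp^{-1}(F)$ is a simple normal crossings hypersurface;
\item the closure $X'$ of $\vp^{-1}(U)$ is an analytic submanifold transverse to $B'$;
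\item $\vp$ is a trivial covering with exactly $2^n$ sheets over $V\setminus F$.
\end{enumerate}
\end{theorem}

Here $U$ and $X'$ may have components of different dimensions. Thus $U$ can be $\Reg_kX$, where $k=\dim X$, or the set of all smooth points of $X$.

\begin{remark}
In the semialgebraic category, Zariski closures provide global equations. Results related to Theorem \ref{thm:nonemb}(4) in that setting are Shiota's compactification of Nash manifolds \cite[Thm.\,VI.2.1]{Sh}, and the uniformization by Nash manifolds with corners of Carbone and Fernando \cite{CF1}. A subanalytic set need not lie in an analytic set of the same dimension, even locally. Moreover, the local blowings-up of Hironaka's flattening theorem \cite{Hi} cannot in general be replaced by global ones \cite[\S3]{BP}. Our construction does not proceed by flattening.
\end{remark}

\subsection{Simplification of a subanalytic function}
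The smoothing theorems rest on an extension theorem for functions (Proposition \ref{prop:ext}). It plays the role that the theorem of Artin and Mazur \cite{AM} plays for Nash functions, and it also has the following consequence.

\begin{theorem}\label{thm:fun}
Let $F$ be a closed nowhere dense subanalytic subset of a manifold $V$. Let $f:V\setminus F\to\R^\ell$ be an analytic mapping whose graph is subanalytic in $V\times\R^\ell$, and which is bounded near every point of $F$. Then there is a tower $\pi:Z\to V$ over $F$ such that $\pi^{-1}(F)$ is a simple normal crossings hypersurface and $f\circ\pi$ extends analytically to $Z$.
\end{theorem}

The rectilinearization theorems \cite{Hi}, \cite{BM88}, \cite{Pa2} use families of local blowings-up and power substitutions, whose centres may meet the set where $f$ is already analytic. Theorem \ref{thm:fun} uses a single proper mapping, unramified over $V\setminus F$.

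The idea of the proof is as follows. We first describe all Taylor expansions of $f$ by identities
\[
f(y(w)+\rho(w)z)=\Gamma(w,z),\qquad |z|<1,
\]
where $y,\rho,\Gamma$ are analytic and $w$ ranges over a compact cube. To recover $f(x)$ \emph{exactly}, it is then enough to solve $y(w)=x$ \emph{approximately}, with error less than $\rho(w)$. We find approximate solutions given by explicit formulas which are singular only over $F$. These formulas become analytic on a tower over $F$.

\section{Global smoothing theorems}

\subsection{Preliminaries}\label{subsec:prelim}
We abbreviate ``simple normal crossings'' to \emph{snc}. An snc hypersurface $B$ may be empty; its \emph{components} are smooth, closed and connected. A submanifold $Y$ is \emph{transverse} to $B$ if, in suitable coordinates at each point of $Y$, we have $B=\{z_1\cdots z_s=0\}$ and $Y=\{z_{d+1}=\dots=z_n=0\}$ with $s\le d$. A function is \emph{monomial} with respect to $B$ if it is locally a unit times a monomial in $z_1,\dots,z_s$.

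We use resolution of singularities in the following standard form; see \cite[Thms.\,5.10, 5.11]{Hi}, \cite[Thms.\,1.6, 1.10 and \S13]{BM97}, \cite{Wl}.

\begin{theorem}\label{thm:res}
Let $Z$ be a manifold, and let $\cI\subset\cO_Z$ be a coherent ideal whose zero set $E$ is nowhere dense.
\begin{enumerate}
\item There is a composite of blowings-up $\sigma:Z'\to Z$ with centres over $E$, such that $\sigma^{-1}(E)$ is an snc hypersurface and the pull-back of $\cI$ is locally generated by a monomial.
\item Let $Y\subset Z$ be a closed analytic subspace which is smooth outside $E$. There is a composite of blowings-up $\sigma$ with centres over $E$, such that $\sigma^{-1}(E)$ is an snc hypersurface and the closure of $\sigma^{-1}(Y\setminus E)$ is a submanifold transverse to it.
\end{enumerate}
\end{theorem}

Every manifold $Z$ has a closed analytic embedding in some $\R^N$, and $H^1(Z,\cO_Z)=0$ \cite{Ca}, \cite{Gr}. Taking logarithms, we see that every multiplicative cocycle of positive analytic functions is the coboundary of a family of positive analytic functions. In particular, for every snc hypersurface $B\subset Z$, there is an analytic function $h\ge0$ on $Z$ which generates the square of the ideal of $B$.

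We say \emph{definable} for ``globally subanalytic'', and we use the basic properties of definable sets in \cite{DM}. A subset of $\R^N$ is subanalytic if and only if its intersection with every ball is definable.

A \emph{gauge} on a definable set $A$ is a continuous definable function $\tau:A\to(0,\infty)$ such that $\{\tau\ge s\}$ is compact for all $s>0$. It restricts to a gauge on every definable subset closed in $A$. If $\theta:A\to(0,\infty)$ is continuous and definable, we have the \L ojasiewicz inequality
\begin{equation}\label{eq:loj}
\theta>c\,\tau^L\ \text{ on }A,\quad\text{for some $c>0$ and some integer $L\ge1$.}
\end{equation}
Indeed, $s\mapsto\min\{\theta(x):\tau(x)\ge s\}$ is positive, nondecreasing and definable on $(0,\max\tau]$, and it has a Puiseux expansion at $0$.

Finally, let $M\ne\emptyset$ be an analytic submanifold of $\R^N$ (not necessarily closed, or of pure dimension) which is subanalytic in $\R^N$. Put $\delta_M=\dist(\cdot,M)$. The open set $\Omega_M$ where $\delta_M^2$ is analytic is subanalytic \cite{Ta}, \cite[\S7]{BM88}. On $\Omega_M$, put $\nu_M=\frac12\nabla\delta_M^2$. If $y$ is a point of $\overline M$ nearest to $x\in\Omega_M$, then $\delta_M^2-|\cdot-y|^2$ has a maximum at $x$, so that $\nu_M(x)=x-y$. In particular, $|\nu_M|=\delta_M$. By the tubular neighbourhood theorem, $M\subset\Omega_M$, and the components of $\nu_M$ generate the ideal of $M$ at every point of $M$.

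\subsection{Folding along a hypersurface}\label{subsec:fold}
The following constructions are variants of familiar ones: barycentric subdivision, and the doubling of a manifold with corners along its faces (cf.\ \cite{Da}, \cite[\S2.2]{BP}, \cite{CF2}).

Let $\dim Z=n$. A \emph{colouring} of an snc hypersurface $B\subset Z$ is a decomposition $B=D_1\cup\dots\cup D_n$ into smooth closed hypersurfaces with no common components. The $D_j$ may be empty or disconnected.

\begin{lemma}\label{lem:colour}
Let $B\subset Z$ be an snc hypersurface. After finitely many blowings-up with smooth centres over $B$, the inverse image of $B$ is an snc hypersurface which has a colouring. Monomial functions pull back to monomial functions, and transverse submanifolds to transverse submanifolds.
\end{lemma}

\begin{proof}
Call the strict transforms of the components of $B$ \emph{old}. For $j=n,\dots,2$ in turn, suppose that no point lies on more than $j$ old hypersurfaces. Then the points lying on exactly $j$ of them form a closed submanifold, and we blow it up. The total transform of $B$ remains snc, and now no point lies on $j$ old hypersurfaces. Let $D_j$ be the final strict transform of the exceptional divisor of this step, and let $D_1$ be the union of the old hypersurfaces at the end. The last assertions hold because, in the coordinates of \S\ref{subsec:prelim}, each centre is defined by some of $z_1,\dots,z_s$.
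\end{proof}

Let $D\subset Z$ be a smooth closed hypersurface, and assign a positive integer, the \emph{exponent}, to each of its components. Choose $h\ge0$ generating the square of the ideal of $D$. Cover $Z$ by open sets $W$ on which $h=u^2$ with $u$ analytic, and on which the exponent has a single value $p$ (take $p=1$ if $W\cap D=\emptyset$). Put
\[
W^\sharp=\{(z,t)\in W\times\R:t^{2p}=u(z)\}\ \sqcup\ \{(z,t)\in W\times\R:t^{2p}=-u(z)\}.
\]
This is a manifold, proper over $W$. The sign of $t$ identifies its part over $W\setminus D$ with $(W\setminus D)\times\{\pm1\}$. Near a point of $D$, the exponent is fixed and $u$ is unique up to sign. So, over the intersection of two sets $W$, these identifications extend uniquely to an isomorphism. The $W^\sharp$ therefore glue to a manifold $Z_D$, proper over $Z$.

Now let $B=D_1\cup\dots\cup D_n$ be a coloured snc hypersurface, with an exponent assigned to each component. The \emph{folding} along $B$ is
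\[
\sigma:Z^\sharp=Z_{D_1}\times_Z\dots\times_ZZ_{D_n}\longrightarrow Z.
\]
At a point lying on exactly $s$ of the $D_j$, take the corresponding functions $u$ as the first $s$ coordinates $z_1,\dots,z_s$. Over a small coordinate cube, $Z^\sharp$ is a disjoint union of $2^n$ charts, in each of which $\sigma$ has the form
\begin{equation}\label{eq:fold}
z_j=\pm t_j^{2p_j}\quad(j\le s),\qquad z_j=t_j\quad(j>s).
\end{equation}
In particular, $Z^\sharp$ is a manifold.

\begin{lemma}\label{lem:fold}
The folding $\sigma$ is proper, and has the following properties.
\begin{enumerate}
\item $\sigma^{-1}(B)$ is an snc hypersurface, and $\sigma$ is a trivial covering with $2^n$ sheets over $Z\setminus B$. The closure of each sheet is a manifold with corners, whose interior is the sheet.
\item The inverse image of a submanifold transverse to $B$ is a submanifold transverse to $\sigma^{-1}(B)$.
\item If $\Omega$ is open and closed in $Z\setminus B$, then the closure of $\sigma^{-1}(\Omega)$ is open and closed in $Z^\sharp$.
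\item Let $a\ge0$ be monomial with respect to $B$. If $p$ divides the exponent of every component of $B$ on which $a$ vanishes identically, then $(a\circ\sigma)^{1/p}$ is analytic.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction, $\sigma$ is proper and $\sigma^{-1}(Z\setminus B)=(Z\setminus B)\times\{\pm1\}^n$. In a chart \eqref{eq:fold}, the nonempty sets $\sigma^{-1}(D_j)$ are distinct coordinate hyperplanes, and each sheet is either empty or an orthant $\{\pm t_1>0,\dots,\pm t_s>0\}$. This gives (1). The coordinates $z_{s+1},\dots,z_n$ can be adapted to a given transverse submanifold, which gives (2).

The complement of $\sigma^{-1}(B)$ in a chart maps onto a single open orthant of the cube. This orthant is connected, so it lies in $\Omega$ or is disjoint from $\Omega$. This gives (3). Finally, if $a=v\prod z_j^{m_j}$ with $v$ a unit, then $(a\circ\sigma)^{1/p}=|v\circ\sigma|^{1/p}\prod t_j^{2m_jp_j/p}$, which gives (4).
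\end{proof}

It follows that a tower $\pi$ over $F$ is proper, that it is a finite trivial covering over $V\setminus F$, and that $\pi^{-1}(F)$ is nowhere dense. Composing $\pi$ with a tower over $\pi^{-1}(F)$ gives another tower over $F$; we call this \emph{prolonging} $\pi$.

\subsection{Taylor expansions of a subanalytic function}\label{subsec:taylor}
The next lemma is related to Bierstone's control of radii of convergence \cite{Bi}, which also starts from a uniformization of the graph, and to Kaiser's complexification theorem \cite{Ka}. What we need is analytic dependence on a parameter in a compact set. Let $\mathbb B$ denote the open unit ball of $\R^N$.

\begin{lemma}\label{lem:taylor}
Let $T\subset\R^N$ be a bounded open definable set, and let $f:T\to\R^\ell$ be bounded, definable and analytic. Then there exist $m$ and finitely many triples $(y_l,\rho_l,\Gamma_l)$, where $y_l$ and $\rho_l$ are analytic near $[-1,1]^m$, with values in $\R^N$ and $\R$, and $\Gamma_l$ is analytic near $[-1,1]^m\times\mathbb B$, such that:
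\begin{enumerate}
\item if $w\in[-1,1]^m$, $\rho_l(w)>0$ and $z\in\mathbb B$, then $y_l(w)+\rho_l(w)z\in T$ and
\[
f(y_l(w)+\rho_l(w)z)=\Gamma_l(w,z);
\]
\item every point of $T$ equals $y_l(w)$, for some $l$ and some $w\in(-1,1)^m$ with $\rho_l(w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the uniformization theorem \cite[Thm.\,0.1]{BM88}, the closure of the graph of $f$ is the image of an analytic mapping $(\pi,\Phi):S\to\R^N\times\R^\ell$, where $S$ is a compact manifold of dimension $N$. We have $\Phi=f\circ\pi$ on $\pi^{-1}(T)$. Discard the components of $S$ on which $\pi$ has rank $<N$ everywhere. Their images under $\pi$ have measure zero, so the compact set $\pi(S)$ still contains $T$.

Fix a point of $S$. Choose coordinates $u$ centred at this point such that $J=\det\pi'$ has finite order $\mu_0$ at $0$ along the $u_1$-axis. We argue as in Tougeron's implicit function theorem \cite[Ch.\,III]{To}. If $A(u)$ is the adjugate matrix of $\pi'(u)$, then Taylor's formula gives
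\[
\pi\bigl(u+J(u)A(u)\eta\bigr)=\pi(u)+J(u)^2\bigl(\eta+Q(u,\eta)\bigr),
\]
where $Q$ is analytic near $(0,0)$ and of order $\ge2$ in $\eta$. Solving $\eta+Q(u,\eta)=z$ for $\eta$, we get an analytic mapping $\xi(u,z)$ such that $\xi(u,0)=0$ and
\[
\pi(u+\xi(u,z))=\pi(u)+J(u)^2z.
\]
Write $H(u,z):=\Phi(u+\xi(u,z))=\sum_\alpha H_\alpha(u)z^\alpha$. Choose $r>0$ so small that $H$ is holomorphic near the polydisc $\{|u_i|\le2r,\ |z_i|\le r\}$, and let $C$ be a bound for $H$ there. If $u$ is real and $\pi(u)\in T$, then $H(u,z)=f(\pi(u)+J(u)^2z)$ for small $z$. Hence
\begin{equation}\label{eq:H}
H_\alpha(u)=J(u)^{2|\alpha|}f_\alpha(\pi(u)),\qquad\text{where }f_\alpha=\partial^\alpha f/\alpha!.
\end{equation}

To treat the points where $J=0$, we take leading coefficients in the direction $e_1=(1,0,\dots,0)$. Write $J(u+se_1)=\sum_\mu\Delta_\mu(u)s^\mu$. For $0\le\mu\le\mu_0$, let $c_{\mu\alpha}(u)$ be the coefficient of $s^{2\mu|\alpha|}$ in $H_\alpha(u+se_1)$. Cauchy's inequalities give $|c_{\mu\alpha}(u)|\le Cr^{-(2\mu+1)|\alpha|}$ when all $|u_i|\le r$. So
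\[
\Psi_\mu(u,z):=\sum_\alpha c_{\mu\alpha}(u)z^\alpha
\]
is holomorphic on $\{|u_i|<r,\ |z_i|<r^{2\mu+1}\}$.

Let $\Lambda\subset(-r,r)^N$ be a closed cube centred at $0$ on which $\Delta_{\mu_0}$ has no zero, and put
\[
\Lambda_\mu=\{u\in\Lambda:\Delta_0(u)=\dots=\Delta_{\mu-1}(u)=0\}.
\]
If $u\in\Lambda_\mu$ and $\pi(u)\in T$, then \eqref{eq:H}, applied at $u+se_1$, gives
\[
c_{\mu\alpha}(u)=\Delta_\mu(u)^{2|\alpha|}f_\alpha(\pi(u)).
\]
Thus $\Psi_\mu(u,\cdot)$ is the Taylor series at $0$ of $z\mapsto f(\pi(u)+\Delta_\mu(u)^2z)$.

On the compact subanalytic set
\[
P_\mu=\bigl\{(u,\lambda)\in\Lambda_\mu\times[0,r^{2\mu+1}]:\ \lambda\Delta_\mu(u)^2\le\dist(\pi(u),\R^N\setminus T)\bigr\},
\]
put $y=\pi(u)$, $\rho=\lambda\Delta_\mu(u)^2$ and $\Gamma=\Psi_\mu(u,\lambda z)$, for $z\in\mathbb B$. If $\rho>0$, then $y+\rho\mathbb B\subset T$, and $f(y+\rho z)=\Gamma$ on $\mathbb B$, by analytic continuation. If $u\in\Lambda$ and $\pi(u)\in T$, let $\mu$ be the least index with $\Delta_\mu(u)\neq0$. Then, for small $\lambda>0$, we have $(u,\lambda)\in P_\mu$ and $\rho>0$.

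Finitely many of the cubes $\Lambda$ cover $S$. By uniformization, each of the resulting sets $P_\mu$ is the image of a compact manifold under an analytic mapping. Cover these manifolds by finitely many open coordinate cubes, each relatively compact in its chart, and pull back $y,\rho,\Gamma$. After rescaling and adding dummy variables, all the cubes equal $(-1,1)^m$.
\end{proof}

\subsection{Approximate sections}\label{subsec:approx}
We define rings $\cE_0\subset\cE_1\subset\cdots$ of definable analytic functions of $(x,t)\in\R^N\times(0,\infty)$. Let $\cE_0=\R[x,t]$. Let $\cE_{d+1}$ be the ring generated by $\cE_d$ and all functions
\begin{itemize}
\item $g^q$, where $g\in\cE_d$ is everywhere positive and $q\in\Q$;
\item $\phi(g_1,\dots,g_r)$, where $g_j\in\cE_d$, $|g_j|\le1$ everywhere, and $\phi$ is analytic near $[-1,1]^r$.
\end{itemize}
Each $\cE_d$ is stable under the substitutions $t\mapsto ct^L$, where $c>0$ and $L$ is a positive integer.

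The next lemma smooths a formula by means of a small parameter; a similar device is used by A.~and G.~Valette \cite{VV}. The bound $3N$ is what will allow us to treat non-compact sets with finitely many foldings.

\begin{lemma}\label{lem:limit}
Let $g:\R^N\to\R$ be definable. Then there is a finite set $\cG\subset\cE_{3N}$ such that, for every $x\in\R^N$, some $G\in\cG$ satisfies $\lim_{t\to0}G(x,t)=g(x)$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Write $x=(x',x_N)$. By the preparation theorem of Parusi\'nski and Lion--Rolin \cite{Pa1}, \cite[Thm.\,1]{LR}, $\R^N$ is a finite union of definable sets, on each of which either $g(x)=a(x')$, or $x_N\ne\theta(x')$ and
\[
g(x)=a(x')\,|x_N-\theta(x')|^{q_0}\,
\phi\Bigl(\bigl(c_j(x')\,|x_N-\theta(x')|^{q_j}\bigr)_{j=1}^r\Bigr).
\]
Here $a,\theta,c_j$ are definable functions on $\R^{N-1}$, the $q_j$ are rational, $\phi$ is analytic near $[-1,1]^r$, and the argument of $\phi$ lies in this cube.

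The first case follows from the inductive hypothesis. For the second, put
\[
\kappa(s,t)=\tfrac12\Bigl(\sqrt{(s+1)^2+t}-\sqrt{(s-1)^2+t}\Bigr).
\]
Then $\kappa$ is continuous on $\R\times[0,\infty)$, $|\kappa|\le1$, and $\kappa(s,0)=s$ for $|s|\le1$. Let $A,\Theta,C_j\in\cE_{3N-3}$ range over the finite sets given by induction for $a,\theta,c_j$. With $R=(x_N-\Theta)^2+t$, put
\[
G=A\,R^{q_0/2}\,\phi\Bigl(\bigl(\kappa(C_jR^{q_j/2},t)\bigr)_{j=1}^r\Bigr)\in\cE_{3N}.
\]
Given $x$ in the set under consideration, choose $A,\Theta,C_j$ with limits $a(x')$, $\theta(x')$, $c_j(x')$ at $x'$. Then $G(x,t)\to g(x)$.
\end{proof}

\begin{lemma}\label{lem:select}
Let $A\subset\R^N$ be a definable set with a gauge $\tau$. Let $O\subset\R^N\times\R^m$ be a definable open set whose projection to $\R^N$ contains $A$. Then there are finitely many $\beta_j\in(\cE_{3N})^m$ such that, for every $x\in A$,
\[
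\bigl(x,\beta_j(x,\tau(x))\bigr)\in O\quad\text{for some }j.
\]
\end{lemma}

\begin{proof}
Choose a definable section of $O$ over $A$, extend it by zero, and apply Lemma \ref{lem:limit} to its components. We get a finite set $\cG\subset(\cE_{3N})^m$ such that the definable open set
\[
E=\{(x,t):(x,G(x,t))\in O\text{ for some }G\in\cG\}
\]
contains $(x,t)$ whenever $x\in A$ and $t$ is small enough, depending on $x$. So
\[
\theta(x)=\sup\{s\in(0,1]:\{x\}\times(0,s)\subset E\}
\]
is a positive definable function on $A$.

We claim that, for every definable $A_1$ closed in $A$, there are finitely many pairs $(c,L)$ such that each $x\in A_1$ satisfies $(x,c\tau(x)^L)\in E$ for one of them. We use induction on $\dim A_1$, starting with the empty set. Let $A_2$ be the closure in $A_1$ of the set of discontinuities of $\theta|_{A_1}$. Then $\dim A_2<\dim A_1$, so finitely many pairs suffice for $A_2$. Let $A_3$ be the set of points of $A_1$ at which all these pairs fail. Since $E$ is open, $A_3$ is closed in $A$. It is definable and disjoint from $A_2$, so $\theta|_{A_3}$ is continuous. By \eqref{eq:loj}, one further pair suffices for $A_3$. This proves the claim.

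Take $A_1=A$, and let the $\beta_j$ be the mappings $G(x,ct^L)$, $G\in\cG$.
\end{proof}

\subsection{Extension across a hypersurface}\label{subsec:ext}
Throughout this subsection, $Z$ is a closed submanifold of $\R^N$ and $B\subset Z$ is an snc hypersurface. Fix an analytic function $h\ge0$ on $Z$ with zero set $B$. Fix also a locally finite covering of $\R^N$ by closed balls $K_i=\{\omega_i\le0\}$, where $\omega_i(x)=|x-x^{(i)}|^2-r_i^2$. On $Z$, put
\[
\tau_i=\omega_i+\sqrt{\omega_i^2+h},\qquad \Sigma_i=B\cap K_i.
\]
The function $\tau_i$ is continuous and subanalytic. It vanishes on $\Sigma_i$, and it is positive and analytic on $Z\setminus\Sigma_i$. It is therefore a gauge on $(Z\setminus B)\cap K_i$. For $G\in\cE_d$, the function
\[
G^{[i]}(x):=G(x,\tau_i(x))
\]
is analytic on $Z\setminus\Sigma_i$.

\begin{lemma}\label{lem:family}
Fix $d$ and, for each $i$, a finite set $\cG_i\subset\cE_d$. Then there is a tower $\sigma:Z'\to Z$ over $B$ such that $G^{[i]}\circ\sigma$ extends analytically to $Z'$, for every $i$ and every bounded $G\in\cG_i$.
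\end{lemma}

\begin{proof}
Given a tower $\sigma:Z'\to Z$ over $B$, call a function on $Z'\setminus\sigma^{-1}(\Sigma_i)$ an \emph{$i$-fraction} if it equals $a/b$, where $a,b$ are analytic on $Z'$ and $b$ has no zero outside $\sigma^{-1}(\Sigma_i)$. The $i$-fractions form a ring, and they remain $i$-fractions when the tower is prolonged. Suppose that finitely many $i$-fractions are given for each $i$. We can prolong the tower so as to achieve either of the following, for all $i$ at once.

\smallskip
(a) \emph{Those of the given fractions which are bounded extend analytically.} The zero sets of the ideals $(a,b)$ lie over $B$ and form a locally finite family. So the product of these ideals is coherent, and we apply Theorem \ref{thm:res}(1) to it. A factor of an invertible ideal is invertible. Hence each $(a,b)$ is now locally generated by $b$ or by $a$. In the first case, $a/b$ is analytic. In the second, $b/a$ is analytic, and it is a unit because $a/b$ is bounded on a dense set.

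\smallskip
(b) \emph{Prescribed rational powers of those which are positive become $i$-fractions.} Replacing $a/b$ by $ab/b^2$, we can assume that $a,b\ge0$ and that both vanish only over $\Sigma_i$. Apply Theorem \ref{thm:res}(1) to the locally finite product of the ideals $(ab)$, and then apply Lemma \ref{lem:colour}. All the functions $a,b$ become monomial with respect to a coloured snc hypersurface lying over $B$. By local finiteness, only finitely many of them vanish identically on a given component. Take as exponent of that component a common denominator of the corresponding powers $q$, and fold. By Lemma \ref{lem:fold}(4), $a^{|q|}$ and $b^{|q|}$ become analytic.

\smallskip
We now show, by induction on $d$, that there is a tower on which every $G^{[i]}$, $G\in\cG_i$, is an $i$-fraction. The lemma then follows from (a). For $d=0$, apply (b) to the square roots of the functions $\omega_i^2+h$. For the step from $d$ to $d+1$, note that the elements of $\cG_i$ are built from finitely many elements of $\cE_d$, for each $i$. Apply the inductive hypothesis to these. The rational powers are handled by (b). By (a), the arguments of each $\phi(g_1,\dots,g_r)$ extend analytically. The extensions take values in $[-1,1]$, by density, so their composite with $\phi$ is analytic.
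\end{proof}

\begin{proposition}\label{prop:ext}
Let $A\subset T\subset Z\setminus B$ be subanalytic subsets of $Z$, with $A$ closed in $Z\setminus B$ and $T$ open. Let $f:T\to\R^\ell$ be an analytic mapping whose graph is subanalytic in $Z\times\R^\ell$, and which is bounded on bounded sets. Then there exist a tower $\sigma:Z'\to Z$ over $B$, and an open neighbourhood $W$ of $\overline{\sigma^{-1}(A)}$, such that $\sigma(W)\subset T\cup B$ and $f\circ\sigma$ extends analytically from $W\setminus\sigma^{-1}(B)$ to $W$.
\end{proposition}

\begin{proof}
Let $\chi(s)=s/\sqrt{1+s^2}$, applied to vectors componentwise. Let $R:\Omega_Z\to Z$ be the retraction $R(x)=x-\nu_Z(x)$.

Fix $i$. Let $T_i$ be the intersection of $R^{-1}(T)$ with an open ball containing $K_i$. Then $A\cap K_i\subset T_i$ and $T_i\cap Z\subset T$. Apply Lemma \ref{lem:taylor} to $f\circ R$ on $T_i$, to get triples $(y_l,\rho_l,\Gamma_l)$. Let $O$ be the set of $(x,v,\lambda)\in\R^N\times\R^m\times\R$ such that, for some $l$,
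\[
\bigl|\lambda\cdot\bigl(x-y_l(\chi(v))\bigr)\bigr|<\tfrac12,\qquad 1<\lambda\,\rho_l(\chi(v))<2.
\]
This set is open and definable, and its projection contains $T_i$, by Lemma \ref{lem:taylor}(2). Apply Lemma \ref{lem:select} to $A\cap K_i$, $\tau_i$ and $O$, to get finitely many $(v_j,\lambda_j)\in(\cE_{3N})^{m+1}$. Put
\[
w_j=\chi(v_j),\qquad a_{jl}=\lambda_j\cdot(x-y_l(w_j)),\qquad b_{jl}=\lambda_j\,\rho_l(w_j).
\]
Then every $x\in A\cap K_i$ satisfies
\begin{equation}\label{eq:good}
|a_{jl}^{[i]}(x)|<\tfrac12,\qquad 1<b_{jl}^{[i]}(x)<2,
\end{equation}
for some $j,l$. Let $\cG_i$ be the set of components of all $w_j$, $\chi(a_{jl})$ and $\chi(b_{jl})$. These are bounded elements of $\cE_{3N+3}$.

Let $\sigma$ be the tower given by Lemma \ref{lem:family} for the sets $\cG_i$, and let $q\in\overline{\sigma^{-1}(A)}$. By local finiteness, there are $i,j,l$ such that $q$ is a limit of points whose images lie in $A\cap K_i$ and satisfy \eqref{eq:good}. Write $w,a,b$ for the pull-backs of $w_j^{[i]},a_{jl}^{[i]},b_{jl}^{[i]}$. The mappings $w,\chi(a),\chi(b)$ extend analytically to $Z'$. By \eqref{eq:good}, the components of $\chi(a)$ and $\chi(b)$ at $q$ lie in $(-1,1)$. So $a$ and $b$ themselves extend analytically near $q$, with $|a(q)|\le\frac12$ and $b(q)\ge1$.

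Choose an open neighbourhood $W_q$ of $q$ on which $a,b$ are analytic and $|a|<b$. On $W_q\setminus\sigma^{-1}(B)$, we have $\rho_l(w)\ne0$. The functions $\rho_l$ constructed in Lemma \ref{lem:taylor} are nonnegative, so in fact $\rho_l(w)>0$. Moreover,
\[
\sigma=y_l(w)+\rho_l(w)\,\frac ab .
\]
By Lemma \ref{lem:taylor}(1), $\sigma$ maps $W_q\setminus\sigma^{-1}(B)$ into $T_i\cap Z\subset T$, and on this set
\[
f\circ\sigma=\Gamma_l(w,a/b).
\]
The right-hand side is analytic on $W_q$. These local extensions agree on overlaps, since $\sigma^{-1}(B)$ is nowhere dense. Take $W=\bigcup_qW_q$.
\end{proof}

We apply this to equations of a submanifold, rescaled so that the extended equations define a closed set.

\begin{proposition}\label{prop:coh}
Let $M$ be a closed analytic submanifold of $Z\setminus B$, not necessarily of pure dimension, which is subanalytic in $Z$. Then there exist a tower $\sigma:Z'\to Z$ over $B$, and a closed analytic subspace $Y\subset Z'$, such that $Y$ coincides with the submanifold $\sigma^{-1}(M)$, as an analytic space, outside $\sigma^{-1}(B)$.
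\end{proposition}

\begin{proof}
We can assume that $M\neq\emptyset$. Write $\delta=\delta_M$ and $\nu=\nu_M$. The set $C=(Z\setminus B)\setminus\Omega_M$ is subanalytic and closed in $Z\setminus B$, and $\delta>0$ on $C$. We first construct a continuous subanalytic function $\ep$ on $Z$, positive and analytic on $Z\setminus B$, such that $\ep<\delta$ on $C$.

By \eqref{eq:loj}, there are positive integers $L_i$ such that $\tau_i^{L_i}/\delta$ is bounded on $C\cap K_i$. For each relatively compact open set $P\subset Z$, consider the finite product
\[
\ep_P=\prod_{K_i\cap P\ne\emptyset}\tau_i^{L_i}.
\]
On $P\cap P'$, the ratio $\ep_P/\ep_{P'}$ involves only factors $\tau_i$ such that $K_i\cap P\cap P'=\emptyset$. So these ratios form a cocycle of positive analytic functions. By \S\ref{subsec:prelim}, there is a function $\ep$ on $Z$ which, on each $P$, equals $\ep_P$ times a positive analytic function. Then $\ep/\delta$ is bounded on each $C\cap K_i$. Multiplying $\ep$ by a small enough positive analytic function (given by Whitney's approximation theorem), we get $\ep<\delta$ on $C$.

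Now put
\[
A=\{x\in Z\setminus B:\delta(x)\le\ep(x)\},\qquad
T=\{x\in(Z\setminus B)\cap\Omega_M:\delta(x)<2\ep(x)\}.
\]
Then $M\subset A\subset T$. On $T$, the mapping $f=\nu/\ep$ is analytic and subanalytic, $|f|=\delta/\ep<2$, and the components of $f$ generate the ideal of $M$. Take $\sigma$ and $W$ as in Proposition \ref{prop:ext}. Let $g$ be the extension of $f\circ\sigma$ to $W$, and let $Y$ be the analytic subspace of $W$ defined by $g=0$. Outside $\sigma^{-1}(B)$, $Y$ coincides with $\sigma^{-1}(M)$.

If $g(q)=0$, then $|g|<1$ near $q$, so all nearby points outside $\sigma^{-1}(B)$ lie in $\sigma^{-1}(A)$. Hence $Y\subset\overline{\sigma^{-1}(A)}\subset W$. Therefore $Y$ is closed in $Z'$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{lemma}\label{lem:snc}
Let $F$ be a closed nowhere dense subanalytic subset of a manifold $V$. Then there is a tower $\pi:Z\to V$ over $F$ such that $\pi^{-1}(F)$ is an snc hypersurface.
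\end{lemma}

\begin{proof}
We use induction on $d=\dim F$, starting with $F=\emptyset$. The set $F_0=F\setminus\Reg_dF$ is closed and subanalytic, of dimension $<d$. By induction, there is a tower $\pi_0:Z_0\to V$ over $F_0$ such that $B=\pi_0^{-1}(F_0)$ is an snc hypersurface. Since $\pi_0$ is a covering over $V\setminus F_0$, the subanalytic set $M=\pi_0^{-1}(\Reg_dF)$ is a closed submanifold of $Z_0\setminus B$.

Embed $Z_0$ in some $\R^N$, and take $\sigma$ and $Y$ as in Proposition \ref{prop:coh}. Then $\pi_0\circ\sigma$ is a tower over $F$, and the inverse image of $F$ is $\sigma^{-1}(B)\cup Y$. This set is nowhere dense, and is the zero set of a coherent ideal. The result follows from Theorem \ref{thm:res}(1).
\end{proof}

\begin{proof}[Proof of the embedded smoothing theorem \ref{thm:emb}]
Take a tower over $F$ as in Lemma \ref{lem:snc}. Prolong it by applying Proposition \ref{prop:coh} to the inverse image of $U$, and then Theorem \ref{thm:res}(2). We get a tower $\pi:Z_1\to V$ over $F$, such that $B=\pi^{-1}(F)$ is an snc hypersurface and the closure $Y$ of $\pi^{-1}(U)$ is a submanifold transverse to $B$.

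It remains to reduce the number of sheets. Choose one sheet $\Omega$ of $\pi$ over $V\setminus F$; it is open and closed in $Z_1\setminus B$. By Lemma \ref{lem:colour}, we can assume that $B$ has a colouring. Let $\sigma:Z\to Z_1$ be the folding along $B$ with all exponents $1$. By Lemma \ref{lem:fold}(3), the closure $V'$ of $\sigma^{-1}(\Omega)$ is a union of components of $Z$. Let $\vp=\pi\circ\sigma|_{V'}$. Then $\vp$ is proper, and
\[
\vp^{-1}(V\setminus F)=\sigma^{-1}(\Omega)\cong(V\setminus F)\times\{\pm1\}^n.
\]
Lemma \ref{lem:fold}(1) gives (1) and (3). By Lemma \ref{lem:fold}(2), $\sigma^{-1}(Y)\cap V'$ is a closed submanifold transverse to $B'$. Its part outside $B'$ is dense in it and equals $\vp^{-1}(U)$. This gives (2).
\end{proof}

\begin{proof}[Proof of the non-embedded smoothing theorem \ref{thm:nonemb}]
Apply Theorem \ref{thm:emb} to $U\subset\overline U$. We get a manifold $Y$ of dimension $k$ and a proper analytic mapping $\psi:Y\to V$ with image $\overline U$, such that $E=\psi^{-1}(X\setminus U)$ is an snc hypersurface in $Y$, and $\psi$ is a trivial covering over $U$.

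We repeat the last step of the preceding proof, now in dimension $k$. Choose one sheet $\Omega\subset Y\setminus E$. By Lemma \ref{lem:colour}, we can assume that $E$ has a colouring by $k$ hypersurfaces. Let $\sigma:Y^\sharp\to Y$ be a folding along $E$, let $X'$ be the closure of $\sigma^{-1}(\Omega)$, and put $\vp=\psi\circ\sigma|_{X'}$. By Lemma \ref{lem:fold}(3), $X'$ is a union of components of $Y^\sharp$. Assertions (2)--(4) follow from Lemma \ref{lem:fold}(1). Assertion (1) holds because $\vp$ is proper and $\vp^{-1}(U)$ is dense in $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fun}]
Take $\pi:Z\to V$ as in Lemma \ref{lem:snc}, and put $B=\pi^{-1}(F)$. Apply Proposition \ref{prop:ext} to $f\circ\pi$, with $A=T=Z\setminus B$. In this case $W=Z'$. By Theorem \ref{thm:res}(1), a further prolongation makes the inverse image of $F$ an snc hypersurface.
\end{proof}

\section{An example}

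We conclude by showing that the number of sheets is optimal. The argument follows a flag of faces, in the manner of the sign counts on fans in real algebraic geometry (cf.\ \cite{ABR}).

\begin{example}\label{ex:cube}
Let $X=[0,1]^k$. Let $\vp:S\to\R^k$ be any analytic mapping from a compact manifold of dimension $k$, with image $X$. Call a point of $S$ \emph{regular} if $\vp$ is a local isomorphism there. We claim that some point of $X$ has at least $2^k$ regular inverse images. The same is then true of all nearby points.

The claim is trivial if $k=0$, and we use induction on $k$. Discard the components of $S$ on which the last coordinate $\vp_k$ vanishes identically. The image is still $X$, since it is closed and contains $X\cap\{x_k>0\}$. By Theorem \ref{thm:res}(1), we can assume that $\{\vp_k=0\}$ is an snc hypersurface with components $H_j$, and that $\vp_k$ is monomial. This changes nothing over $\{x_k>0\}$.

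The mapping
\[
\psi=(\vp_1,\dots,\vp_{k-1}):\ \bigsqcup_jH_j\to\R^{k-1}
\]
has image $[0,1]^{k-1}$. By induction, there is a nonempty open set of points $x'$ having at least $2^{k-1}$ regular inverse images under $\psi$. Choose such an $x'$ outside the images of the intersections $H_i\cap H_j$, $i\ne j$, which have measure zero. Its inverse images are then distinct points of $S$, each lying on a single $H_j$.

Near each of the regular ones, since $\vp_k\ge0$, we can write $\vp_k=v^{2p}$, where $v$ is a reduced local equation of $H_j$ and $p\ge1$. The functions $\vp_1,\dots,\vp_{k-1},v$ form a coordinate system. So, for small $x_k>0$, the point $(x',x_k)$ has two regular inverse images near each of $2^{k-1}$ distinct points. This proves the claim.

Consequently, for any dense open subset $U$ of the cube, a smoothing of $X$ has at least $2^k$ sheets over some component of $U$. Taking $k=n$ and $S=X'$, we see also that $2^n$ cannot be replaced in Theorem \ref{thm:emb} by a smaller number depending only on $n$.
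\end{example}

\begin{remark}
For fixed $k=\dim X<n$, we have not determined the least number of sheets of the ambient covering in Theorem \ref{thm:emb}, with $U=\Reg_kX$. By Example \ref{ex:cube}, it lies between $2^k$ and $2^n$.
\end{remark}

\end{document}
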